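\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\intcone}{intcone}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cost}{cost}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Short periods for the parameterized integer hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Consider $A\in\Z^{m\times n}$ with entries at most $\Delta$ and sub-determinants at most $s$ in absolute value. Eisenbrand and Rothvoss (SODA 2026) described the integer hull of $\{x : Ax\le b\}$ by a system $Bx\le t$ in which $t$ is affine in $b$ on each residue class modulo a triple-exponential number $D$. Later work leads to a double-exponential $D$, and a modulus shared by all inequalities cannot be smaller than that.

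Our \emph{main result} is that the modulus drops to $O(n^4s^2)$ when every inequality may use its own. This is polynomial in $n$ and $s$, and single-exponential in terms of $n$ and $\Delta$. The exponent of $s$ is optimal in every dimension $n\ge3$. The coefficients are single-exponential too, and in fixed dimension the whole description can be computed in time polynomial in $m$ and $\Delta$. We also determine the least shared modulus: up to an additive $O(n^4s^2)$ for each matrix, and exactly for the class of all matrices with given $n$ and $\Delta$, apart from finitely many pairs $(n,\Delta)$. The inequalities we use are \emph{group cuts} in the sense of Gomory.
\end{abstract}

\section{Introduction}

Fix a matrix $A\in\Z^{m\times n}$ and consider the \emph{integer programs}
\[
\max\{c^Tx : Ax\le b,\ x\in\Z^n\}
\]
as the right-hand side $b\in\Z^m$ varies. Each of them is a linear program over the \emph{integer hull} $P(b)_I=\conv(P(b)\cap\Z^n)$ of the polyhedron $P(b)=\{x\in\R^n: Ax\le b\}$. We study how this hull depends on $b$. Throughout, the positive integers $\Delta$ and $s$ bound the absolute values of the entries and of the sub-determinants of $A$, respectively. By the Hadamard bound one can take $s\le(\sqrt n\Delta)^n$. For a matrix $M$, we write $\|M\|_\infty=\max_{i,j}|M_{ij}|$.

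The normal vectors of the integer hull can be chosen independently of $b$. By a theorem of Cook, Gerards, Schrijver and Tardos~\cite{CGST}, there is an integer matrix $M$ such that
\begin{equation}\label{eq:cook}
\|M\|_\infty\le n^{2n}s^n,\quad\text{and for each $b$ there is a $t$ with } P(b)_I=\{x: Mx\le t\}.
\end{equation}
Eisenbrand and Rothvoss~\cite{ER} discovered that, for a different matrix, the right-hand side can be taken linear in $b$ up to a periodic term. Let us call a finite system $Bx\le f(b)+Cb$ a \emph{periodic formulation} for $A$ with \emph{moduli} $D_1,\dots,D_{m'}\in\N$ if the $j$-th entry $f_j(b)$ of $f(b)$ depends only on $b\bmod D_j$, and
\begin{equation}\label{eq:form}
P(b)_I=\{x\in\R^n : Bx\le f(b)+Cb\}\qquad\text{for all } b\in\Z^m.
\end{equation}
We call $D$ a \emph{common modulus} for $A$ if one can take $D_j=D$ for all $j$. The main theorem of~\cite{ER} provides a common modulus $D\le 2^{n^{(n\Delta)^{O(n^2)}}}$. The entries of their matrix $B$ have a triple-exponential bound as well.

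Much has happened since. Ligthart~\cite{Lig} proved that the value function of a separable convex integer program with $m$ equations is convex extensible on the residue classes modulo a number of size $2^{O((\sqrt m\Delta)^m)}$, and he notes that $2^{\Omega(\Delta^m)}$ is necessary. Jansen, Ohnesorge and Wambsganz~\cite{JOW} and Kouteck\'y, Lassota and Ligthart~\cite{KLL} built on his work to settle the 4-block conjecture stated in~\cite{ER}. In view of these papers, a double-exponential common modulus should be regarded as known. They make the relevant polyhedra integral by dilating with a common multiple of all denominators. The resulting modulus is exponential in $s$ in the worst case, even in fixed dimension.

\subsection*{Contribution}

We show that no single inequality needs a large modulus. Throughout the paper, let
\[
K:=42\,n^4s^2 .
\]

\begin{theorem}\label{thm:main}
Let $A\in\Z^{m\times n}$ have all sub-determinants bounded by $s$ in absolute value. Then $A$ has a periodic formulation~\eqref{eq:form} with integral $B$, $C$ and $f$ in which
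\[
D_j\le K+s=O(n^4s^2)\qquad\text{for every } j.
\]
Moreover $\|B\|_\infty,\|C\|_\infty\le(2ns)^{O(n)}$, each row of $C$ has at most $2^n$ nonzero entries, and $m'\le m^{2^n}(2ns)^{O(n2^n)}$. For fixed $n$, one can compute $B$, $C$ and the moduli in time polynomial in $m$ and $s$, and $f(b)$ in time polynomial in $m$, $s$ and the encoding length of $b$.
\end{theorem}

In terms of the entries, $D_j\le43\,n^{n+4}\Delta^{2n}$. The bound on $B$ has the same form as~\eqref{eq:cook}, so linearity in $b$ does not require huge coefficients. The next theorem shows that the dependence of the moduli on $s$ is optimal, and that a double-exponential number of inequalities cannot be avoided. It holds for formulations with arbitrary real $B$, $C$ and $f$.

\begin{theorem}\label{thm:lower}
Let $n\ge3$, $s\ge48$ and $\Delta\ge4$. There are integer matrices $A_1,A_2,A_3$ with $n$ columns and distinct rows such that the following holds.
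\begin{enumerate}[(i)]
\item The sub-determinants of $A_1$ are bounded by $s$, and every periodic formulation for $A_1$ has a modulus of at least $s^2/200$.
\item $\|A_2\|_\infty\le\Delta$, and every periodic formulation for $A_2$ has a modulus of at least $\Delta^{2n-4}$.
\item $\|A_3\|_\infty\le\Delta$, and every periodic formulation for $A_3$ has at least $\Delta^{2^{n-1}}$ inequalities.
\end{enumerate}
\end{theorem}

Our method also identifies the best $D$ in the original statement of~\cite{ER}. Write $A_F$ for the submatrix formed by the rows in $F\subseteq[m]$. Let $L(A)$ be the least positive integer $L$ with $L\Z^F\subseteq A_F\Z^n$ for all sets $F$ of linearly independent rows. If $A$ has rank $n$, this is the least common denominator of the inverses of its nonsingular $n\times n$ submatrices. Let $L(n,\Delta)$ be this number for the matrix whose rows are all vectors in $\{-\Delta,\dots,\Delta\}^n$.

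\begin{theorem}\label{thm:common}
\begin{enumerate}[(i)]
\item Every common modulus for $A$ is a multiple of $L(A)$. Every multiple $D\ge K$ of $L(A)$ is a common modulus, with the matrices $B$ and $C$ of Theorem~\ref{thm:main}. In particular, the least common modulus lies between $L(A)$ and $L(A)+K$.
\item Suppose that $N:=\Delta(\Delta+1)^{n-1}\ge64$. Then $D$ is a common modulus for all integer matrices $A$ with $n$ columns and $\|A\|_\infty\le\Delta$ if and only if $L(n,\Delta)$ divides $D$. One has $2^N\le L(n,\Delta)\le3^{(\sqrt n\Delta)^n}$.
\end{enumerate}
\end{theorem}

Some threshold is needed in (i), see Remark~\ref{rem:threshold}. We do not determine the best power of $n$ in $K$, nor the exact exponent of $\Delta$ between $2n-4$ and $2n$.

\subsubsection*{Applications}

Two consequences are derived in Section~\ref{sec:app}.

\medskip\noindent
i) Gomory~\cite{Go65} showed that the \emph{value function} of an integer program is linear plus periodic, with a sub-determinant as period, when $b$ lies deep inside the cone of an optimal basis. For general $b$, Bell~\cite{Be73} and Bell and Shapiro~\cite{BS} proved that a Lagrangian dual over a suitable finite group has no gap. We show that computing modulo a number of size $O(n^4s^2)$ always suffices. Thus, on its entire domain, the value function is a finite minimum of linear plus periodic functions with such periods.

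\medskip\noindent
ii) Cslovjecsek et al.~\cite{CKLPP} proved that \emph{integer cones} are convex on the residue classes of a double-exponential modulus. We show that every point outside of an integer cone can be separated from it within a residue class of a single-exponential modulus.

\subsubsection*{Proof idea}

We do not iterate Chv\'atal--Gomory closures. Instead we relax the equation $Ax+\sigma=b$, for the slack vector $\sigma\ge0$, to a congruence modulo $D$. Inequalities valid for this relaxation are automatically linear plus periodic in $b$. The task is to show that the additional, \emph{spurious} slack vectors do no harm.

We first prove a statement without moduli (Theorem~\ref{thm:free}): one may give up any set of constraints and assign a large artificial slack to each of them, and convexification still returns the integer hull. Linear programming duality turns this into multipliers $\pi$ for any valid inequality. Next, a spurious slack vector turns out to have this very shape, provided that $D$ is divisible by the exponent of a finite group attached to the constraints that are kept (Lemma~\ref{lem:shape}). Asking this for all sets of constraints would force $L(A)\mid D$. The key step (Lemma~\ref{lem:key}) avoids it. By giving up some more constraints of small $\pi$-weight, we can arrange that all the exponents that occur divide one number $E\le s$.

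\section{Group cuts, row lattices and proximity}\label{sec:prelim}

The rows of $A$ are $a_1^T,\dots,a_m^T$. The numbers $n$ and $s$ stay fixed when we pass to a subset of the rows. For $b\in\Z^m$ and $D\in\N$, let
\[
S_D(b):=(b+A\Z^n+D\Z^m)\cap\Z^m_{\ge0}.
\]
The convex hull of this set is a corner polyhedron~\cite{Go69} of the finite group $\Z^m/(A\Z^n+D\Z^m)$. For $y\in\R^m_{\ge0}$, put
\begin{equation}\label{eq:phi}
\varphi_{y,D}(b):=\min_{\sigma\in S_D(b)}y^T\sigma=\min_{z\in\{0,\dots,D-1\}^n}y^T\big((b-Az)\bmod D\big).
\end{equation}
This number is nonnegative and depends only on $b\bmod D$. The slack vector $b-Az$ of any $z\in P(b)\cap\Z^n$ lies in $S_D(b)$. Hence the \emph{group cut}
\begin{equation}\label{eq:cut}
(y^TA)\,x\le y^Tb-\varphi_{y,D}(b)
\end{equation}
is valid for $P(b)_I$. Rows with $y_i=0$ play no role in~\eqref{eq:phi}, so a group cut of a subsystem is also a group cut of the whole system.

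\subsubsection*{Lattices generated by rows}

For $G\subseteq[m]$, let $\Gamma(G)$ be the lattice and $\spn(G)$ the subspace generated by the $a_i$ with $i\in G$. The Smith normal form of $A_G$ shows that the groups
\begin{equation}\label{eq:groups}
(\Z^n\cap\spn(G))/\Gamma(G)\qquad\text{and}\qquad(\Z^G\cap A_G\R^n)/A_G\Z^n
\end{equation}
are isomorphic. Their order is the greatest common divisor of the $r\times r$ sub-determinants of $A_G$, where $r$ is its rank, and so it is at most $s$. Let $\ex(G)\le s$ be their exponent. Then
\begin{enumerate}[(E1)]
\item $\ex(G)$ divides $\ex(G')$ if $G'\subseteq G$ and $\spn(G')=\spn(G)$, and
\item $\ex(F')$ divides $\ex(F)$ if $F'\subseteq F$ and the rows in $F$ are linearly independent.
\end{enumerate}
Indeed, in (E1) the first group of $G$ is a quotient of that of $G'$, and in (E2) the second group of $F'$ is a quotient of that of $F$. By (E1), $L(A)$ is the least common multiple of all $\ex(G)$.

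For $i\in[m]$, define
\[
\ord_G(i):=\begin{cases}\min\{k\ge1: ka_i\in\Gamma(G),\ k \in \Z\}&\text{if }a_i\in\spn(G),\\ 2ns&\text{otherwise.}\end{cases}
\]
In the first case $\ord_G(i)\le\ex(G)\le s$. Consequently, $\ord_G(i)$ does not decrease when $G$ shrinks.

\subsubsection*{The number of rows}

We use two known bounds. The first is the theorem of Doignon, Bell and Scarf, see~\cite[Theorem~16.5]{Sch}: a system of linear inequalities in $n$ variables without an integer solution has a subsystem of at most $2^n$ inequalities without an integer solution.

The second is due to Kroeker and Lund~\cite[Corollary~5.4]{KL}, see also Pribytkova et al.~\cite{PGTM}: an integer matrix with $n$ rows, rank $n$ and all $n\times n$ sub-determinants bounded by $s$ has at most $(2s-1)n(n+1)+1$ distinct columns. Applied to $(A^T\ I)$, it gives
\begin{equation}\label{eq:rows}
m\le4n^2s\qquad\text{if the rows of $A$ are distinct.}
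\end{equation}
The earlier bound $O(n^4s)$ of Averkov and Schymura~\cite{AS} could be used instead, and would give our results with $K=O(n^6s^2)$.

\begin{lemma}\label{lem:weights}
If the rows of $A$ are distinct, then there is a $d\in\Z^m_{\ge1}$ with $\|d\|_1\le7n^2s$ such that, for every $G\subsetneq[m]$, some $i\notin G$ has $\ord_G(i)\le d_i$.
\end{lemma}

\begin{proof}
Number the rows so that the first $r\le n$ of them form a basis of the row space, and set $d_i:=\ord_{[i-1]}(i)$. The smallest $i\notin G$ has $[i-1]\subseteq G$, so $\ord_G(i)\le d_i$.

For $i\le r$ we have $d_i=2ns$. For $i>r$, the number $d_i$ is the index of $\Gamma([i-1])$ in $\Gamma([i])$. The product of these indices is at most the order of the groups~\eqref{eq:groups} for $G=[r]$. Thus $\sum_{i>r}(d_i-1)\le\prod_{i>r}d_i\le s$. With~\eqref{eq:rows} we get $\|d\|_1\le2n^2s+s+m\le7n^2s$.
\end{proof}

\subsubsection*{Proximity}

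Let $\|v\|_A:=\max\{\|v\|_\infty,\|Av\|_\infty\}$. When $b$ is clear from the context, we write $P^J:=\{x\in\R^n: A_Jx\le b_J\}$ for $J\subseteq[m]$.

\begin{lemma}\label{lem:prox}
Suppose that $P^J$ contains an integer point.
\begin{enumerate}[(a)]
\item For each $x\in P^J$ there is a $z\in P^J\cap\Z^n$ with $\|z-x\|_A\le ns$.
\item Each $x\in(P^J)_I$ is a convex combination of points $z\in P^J\cap\Z^n$ with $\|z-x\|_A\le ns$.
\end{enumerate}
\end{lemma}

Part (a) is the argument of Cook et al.~\cite{CGST}. Part (b) combines it with an exchange step that is standard in separable convex integer minimization and is also used in~\cite{Lig}. Both proofs are in the Appendix.

\section{Proof of the main theorem}\label{sec:main}

We abbreviate $T:=7n^3s^2$, so that $K=6nT$.

\subsection{Warmup --- A description without moduli}

For $z\in\Z^n$ and $G\subseteq[m]$ with $A_Gz\le b_G$, define $\tau(z,G)\in\R^m_{\ge0}$ by
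\[
\tau(z,G)_i:=\begin{cases}b_i-a_i^Tz&\text{if }i\in G,\\ T/\ord_G(i)&\text{if }i\notin G.\end{cases}
\]
So the constraints in $G$ keep their true slack. The others may be violated and receive an artificial slack. Let $\Sigma(b)$ be the set of all these vectors, and let $Q(b):=\conv(\Sigma(b))+\R^m_{\ge0}$. The vectors in $\Sigma(b)$ are nonnegative and have a common denominator. By Dickson's lemma only finitely many of them are minimal, so $Q(b)$ is a polyhedron.

\begin{theorem}\label{thm:free}
If the rows of $A$ are distinct, then $P(b)_I=\{x\in\R^n: b-Ax\in Q(b)\}$ for all $b\in\Z^m$.
\end{theorem}

\begin{proof}
Call the polyhedron on the right $R$. The choice $G=[m]$ shows $P(b)_I\subseteq R$. We prove the converse by induction on $m$, the case $m=0$ being trivial. Each of $R$ and $P(b)_I$, if nonempty, has recession cone $\{x: Ax\le0\}$. It is therefore enough to show that each point $x$ in a minimal face of $R$ lies in $P(b)_I$. This face is $x+\ker A$.

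\smallskip\noindent\emph{Case 1: $b_i-a_i^Tx\ge ns$ for some $i$.}
Let $J=[m]\setminus\{i\}$. After deleting its $i$-th entry, $\tau(z,G)$ is entrywise at least the vector $\tau(z,G\cap J)$ of the subsystem $A_Jx\le b_J$. Hence the induction hypothesis gives $x\in(P^J)_I$. By Lemma~\ref{lem:prox}(b), $x$ is a convex combination of integer points $z\in P^J$ with $a_i^Tz\le a_i^Tx+ns\le b_i$. So $x\in P(b)_I$.

\smallskip\noindent\emph{Case 2: $b_i-a_i^Tx<ns$ for all $i$.}
The vector $d$ of Lemma~\ref{lem:weights} satisfies $d^T(b-Ax)<T$. Write $b-Ax\ge\sum_k\lambda_k\tau^k$ with $\tau^k\in\Sigma(b)$, $\lambda_k>0$ and $\sum_k\lambda_k=1$. One of these vectors, say $\tau^1=\tau(z,G)$, has $d^T\tau^1<T$. By Lemma~\ref{lem:weights} this forces $G=[m]$. Thus $\tau^1=b-Az$ and $z\in P(b)\cap\Z^n\subseteq R$.

The point $x':=x+\lambda_1(x-z)$ lies in $R$ as well, because
\[
b-Ax'\ge(1+\lambda_1)\sum_k\lambda_k\tau^k-\lambda_1\tau^1
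\]
and the right-hand side is a convex combination of the $\tau^k$. Since $x$ is a proper convex combination of $z$ and $x'$, the point $z$ belongs to the face $x+\ker A$. Therefore $x\in z+\ker A\subseteq P(b)_I$.
\end{proof}

\subsection{Slack vectors modulo $D$}

If $P(b)$ has a point at which all slacks are small, then the elements of $S_D(b)$ resemble those of $\Sigma(b)$.

\begin{lemma}\label{lem:shape}
Suppose that some $x_0\in\R^n$ satisfies $0\le b_i-a_i^Tx_0\le ns$ for all $i$, and let $D\ge4n^2s^2$. For each $\sigma\in S_D(b)$ there is a $G\subseteq[m]$ with the following properties.
\begin{enumerate}[(a)]
\item $\sigma_i\ge D/(2\ord_G(i))$ for all $i\notin G$.
\item If $G'\subseteq G$ and $\ex(G')$ divides $D$, then $\sigma_{G'}=b_{G'}-A_{G'}z'$ for some $z'\in\Z^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sigma=b-Az+Du$ with $z\in\Z^n$ and $u\in\Z^m$. Put $\theta:=D/(4ns)\ge ns$. Let $F$ be a maximal set of linearly independent rows among those with $\sigma_i\le\theta$. Choose $v\in\R^n$ with $A_Fv=u_F$ and set $x:=z-Dv$. Then
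\begin{equation}\label{eq:sigma}
\sigma=b-Ax+D(u-Av).
\end{equation}
We take $G:=\{i: a_i\in\spn(F),\ a_i^Tv=u_i\}$. Note that $F\subseteq G$ and $\spn(G)=\spn(F)$.

For (b), observe that $u_{G'}\in\Z^{G'}\cap A_{G'}\R^n$. By the definition of $\ex(G')$ we get $Du_{G'}\in A_{G'}\Z^n$, which is the claim.

For (a), let $i\notin G$ and $o:=\ord_G(i)$. If $a_i\notin\spn(F)$, then the maximality of $F$ gives $\sigma_i>\theta=D/(2o)$. Otherwise $a_i=\sum_{k\in F}\mu_ka_k$. Let $\delta$ be the absolute value of a nonzero $|F|\times|F|$ sub-determinant of $A_F$. By Cramer's rule, each $\delta\mu_k$ is an integer of absolute value at most $s$. Hence $o\le\delta\le s$ and $|\mu_k|\le s/o$.

For $k\in F$, the slack of row $k$ at $x$ equals $\sigma_k$ by~\eqref{eq:sigma}. Both this slack and the one at $x_0$ lie in $[0,\theta]$, so $|a_k^T(x-x_0)|\le\theta$. It follows that
\[
|b_i-a_i^Tx|\le ns+n\cdot\frac so\cdot\theta=ns+\frac D{4o}\le\frac D{2o}.
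\]
On the other hand, $oa_i\in\Gamma(G)$ and $A_Gv=u_G$ is integral. So $o(u_i-a_i^Tv)$ is an integer, and it is nonzero since $i\notin G$. Now~\eqref{eq:sigma} yields $\sigma_i=|\sigma_i|\ge D/o-D/(2o)$.
\end{proof}

\subsection{One small divisor suffices}

Part (b) of Lemma~\ref{lem:shape} asks for a divisibility that depends on the set of rows kept. The next lemma provides one small number that serves all sets at once. For $\pi\in\R^m_{>0}$, write $\pi(X):=\sum_{i\in X}\pi_i$ and
\[
\cost(G):=\sum_{i\notin G}\frac{\pi_i}{\ord_G(i)}.
\]

\begin{lemma}\label{lem:key}
For each $\pi\in\R^m_{>0}$ there is a divisor $E\le s$ of $L(A)$ with the following property. Every $G\subseteq[m]$ has a subset $G'$ such that $\ex(G')$ divides $E$ and $\cost(G')\le(n+1)\cost(G)$.
\end{lemma}

\begin{proof}
A \emph{flat} is a set of the form $\{i: a_i\in V\}$ for a linear subspace $V$. Start with $\Phi_0=[m]$. As long as $\spn(\Phi_l)\ne\{0\}$, let $\Phi_{l+1}$ be a flat of maximum $\pi$-weight that is properly contained in $\Phi_l$, and put $\omega_l:=\pi(\Phi_l\setminus\Phi_{l+1})$. The chain ends with some $\Phi_r$, $r\le n$, and we put $\omega_r:=\infty$. By construction,
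\begin{equation}\label{eq:robust}
H\subseteq\Phi_l\ \text{ and }\ \pi(\Phi_l\setminus H)<\omega_l\quad\Longrightarrow\quad\spn(H)=\spn(\Phi_l).
\end{equation}

Given $G$, let $l=l(G)$ be the smallest index with $\omega_l>2ns\cdot\cost(G)$, and define $G':=G\cap\Phi_l$. The rows outside $\Phi_l$ have $\ord_{G'}(i)=2ns$ and total weight $\omega_0+\dots+\omega_{l-1}\le n\cdot2ns\cdot\cost(G)$. The rows in $\Phi_l\setminus G$ have $\ord_{G'}(i)\ge\ord_G(i)$. This proves $\cost(G')\le(n+1)\cost(G)$.

Furthermore $\pi(\Phi_l\setminus G)\le2ns\cdot\cost(G)<\omega_l$, so $\spn(G')=\spn(\Phi_l)$ by~\eqref{eq:robust}. Hence $\ord_G(i)\le\ord_{G'}(i)\le\ex(G')$ for $i\in\Phi_l$, and the estimate improves to
\begin{equation}\label{eq:light}
\pi(\Phi_l\setminus G)\le\ex(G')\cost(G)<\frac{\ex(G')}{2s}\,\omega_l.
\end{equation}

Let $E$ be the least common multiple of the numbers $\ex(G')$ over all $G\subseteq[m]$. It divides $L(A)$. Assume for a contradiction that $E>s$. Choose an inclusion-wise minimal family $G_1,\dots,G_k$ such that the numbers $E_j:=\ex(G_j')$ have least common multiple larger than $s$. Then $k\ge2$. By minimality, no $E_j$ divides the least common multiple of the others. So adding a new member to a subfamily at least doubles its least common multiple. Any $k-1$ members have least common multiple at most $s$, and thus $2^{k-2}E_j\le s$ for all $j$. We obtain
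\begin{equation}\label{eq:sum}
E_1+\dots+E_k\le k\,2^{2-k}s\le2s.
\end{equation}

Number the family so that the indices $l_j:=l(G_j)$ are nondecreasing. By its definition, $\omega_{l_j}$ exceeds all $\omega_l$ with $l<l_j$. Hence the $\omega_{l_j}$ are nondecreasing too. Consider the sets
\[
H_j:=\Phi_{l_j}\cap G_1\cap\dots\cap G_j\subseteq G_j'.
\]
They form a chain $H_1\supseteq\dots\supseteq H_k$. By~\eqref{eq:light} and~\eqref{eq:sum},
\[
\pi(\Phi_{l_j}\setminus H_j)\le\sum_{i\le j}\pi(\Phi_{l_i}\setminus G_i)<\sum_{i\le j}\frac{E_i}{2s}\,\omega_{l_i}\le\omega_{l_j}.
\]
So $\spn(H_j)=\spn(\Phi_{l_j})=\spn(G_j')$ by~\eqref{eq:robust}. Take a basis of the rows in $H_k$ and extend it successively to bases of $H_{k-1},\dots,H_1$. This gives a linearly independent set $F$ with $\spn(F\cap H_j)=\spn(G_j')$ for all $j$. By (E1), $E_j$ divides $\ex(F\cap H_j)$, which divides $\ex(F)$ by (E2). Hence $\lcm(E_1,\dots,E_k)\le\ex(F)\le s$, a contradiction.
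\end{proof}

\subsection{Group cuts with small moduli}

We can now show that every tight valid inequality is a group cut with a small modulus, and that such a cut also certifies integer infeasibility.

\begin{theorem}\label{thm:dual}
Let $b\in\Z^m$ with $P(b)\ne\emptyset$. In each of the following two cases there are a divisor $E\le s$ of $L(A)$ and a vector $y\in\Z^m_{\ge0}$ with at most $2^n$ nonzero entries such that the conclusion holds for all multiples $D\ge K$ of $E$.
\begin{enumerate}[(a)]
\item Let $c\in\Z^n\setminus\{0\}$ and suppose that $\gamma=\max\{c^Tx: x\in P(b)\cap\Z^n\}$ exists. Then the cut~\eqref{eq:cut} is a positive multiple of $c^Tx\le\gamma$, and $\|y\|_\infty\le(2ns\|c\|_1)^{O(1)}$.
\item Suppose that $P(b)\cap\Z^n=\emptyset$. Then $y^TA=0$ and $y^Tb<\varphi_{y,D}(b)$, and $\|y\|_\infty\le(2ns)^{O(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
Replacing $b$ by $b-Az$ with $z\in\Z^n$ does not change $S_D(b)$. So we may assume that $0$ is an optimal solution, which means $b\ge0$ and $\gamma=0$. In particular $b\in S_D(b)$. We need a $y$ such that $y^TA$ is a positive multiple of $c^T$ and
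\begin{equation}\label{eq:goal}
y^T(\sigma-b)\ge0\qquad\text{for all }\sigma\in S_D(b).
\end{equation}

\smallskip\noindent\emph{Step 1: A minimal subsystem.}
Let $J$ be inclusion-wise minimal such that $c^Tx\le0$ holds on $P^J\cap\Z^n$. The rows in $J$ are distinct. The theorem of Doignon, Bell and Scarf, applied to $A_Jx\le b_J$, $c^Tx\ge1$, gives $|J|\le2^n$.

For each $i\in J$, the polyhedron $P^{J\setminus\{i\}}$ contains $0$ and an integer point $z$ with $c^Tz>0$. Apply Lemma~\ref{lem:prox}(b) to $\varepsilon z$, where $0<\varepsilon<1/\|z\|_A$. This yields an integer point $z^i\in P^{J\setminus\{i\}}$ with $c^Tz^i\ge1$ and $\|z^i\|_A<ns+1$. It must violate row $i$, so
\begin{equation}\label{eq:small}
0\le b_i<a_i^Tz^i\le ns.
\end{equation}
We delete all other rows and assume $J=[m]$ from now on. Then~\eqref{eq:rows} holds, and Lemma~\ref{lem:shape} applies with $x_0=0$.

\smallskip\noindent\emph{Step 2: Multipliers.}
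Let $\tau^1,\dots,\tau^p$ be the minimal elements of $\Sigma(b)$. By Theorem~\ref{thm:free},
\[
\max\Big\{c^Tx: Ax+\sum_k\lambda_k\tau^k\le b,\ \sum_k\lambda_k=1,\ \lambda\ge0\Big\}=0.
\]
Duality provides a $\pi\ge0$ with
\begin{equation}\label{eq:pi}
\pi^TA=c^T\qquad\text{and}\qquad\pi^T\tau\ge\pi^Tb\quad\text{for all }\tau\in\Sigma(b).
\end{equation}
The vector $\tau(z^i,[m]\setminus\{i\})$ differs from $b-Az^i$ only in entry $i$, and there by at most $T+ns\le2T$. So~\eqref{eq:pi} gives $\pi^Tb\le\pi^Tb-1+2T\pi_i$, that is,
\begin{equation}\label{eq:pimin}
\pi_i\ge\frac1{2T}\qquad\text{for all }i.
\end{equation}

\smallskip\noindent\emph{Step 3: The modulus.}
Let $E$ be the number that Lemma~\ref{lem:key} provides for $\pi$, and let $D\ge K$ be a multiple of $E$. If $\sigma\in S_D(b)$ equals $b-Az$ for some $z\in\Z^n$, then $z$ is feasible and $c^Tz\le0$. For such $\sigma$, inequality~\eqref{eq:goal} holds whenever $y^TA$ is a positive multiple of $c^T$. We call the other elements of $S_D(b)$ \emph{spurious} and claim that
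\begin{equation}\label{eq:margin}
\pi^T(\sigma-b)\ge\frac1{4s}\qquad\text{for all spurious }\sigma\in S_D(b).
\end{equation}
Given a spurious $\sigma$, take $G$ from Lemma~\ref{lem:shape}, then $G'$ from Lemma~\ref{lem:key}, and then $z'$ from Lemma~\ref{lem:shape}(b). Since $\sigma\ge0$, we have $\tau(z',G')\in\Sigma(b)$. By~\eqref{eq:pi} and Lemma~\ref{lem:shape}(a),
\begin{align*}
\pi^Tb&\le\pi_{G'}^T\sigma_{G'}+T\cost(G')\le\pi_G^T\sigma_G+(n+1)T\cost(G),\\
\pi^T\sigma&\ge\pi_G^T\sigma_G+\tfrac D2\cost(G)\ge\pi_G^T\sigma_G+3nT\cost(G).
\end{align*}
Hence $\pi^T(\sigma-b)\ge nT\cost(G)$. If $G=[m]$, then $\cost(G')=0$, so $G'=[m]$ and $\sigma=b-Az'$ is not spurious. Thus $G\ne[m]$, and~\eqref{eq:pimin} gives $\cost(G)\ge1/(4nsT)$. This proves~\eqref{eq:margin}.

So $\pi$ and $D$ define the desired cut. The last two steps replace $\pi$ by a small integer vector. The replacement does not depend on $D$.

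\smallskip\noindent\emph{Step 4: Making $\pi$ small.}
Write $\pi=\pi^0+\sum_k\lambda_kw^k$, with at most $m$ terms $\lambda_k>0$. Here $\pi^0$ is a convex combination of vertices of $\{w\ge0: w^TA=c^T\}$, and the $w^k$ generate extreme rays of $\{w\ge0: w^TA=0\}$. Put $U:=\|c\|_1$. By Cramer's rule, $\|\pi^0\|_1\le nsU$, and we can take $w^k$ integral with $\|w^k\|_1\le(n+1)s$.

For $\sigma\in S_D(b)$, the number $(w^k)^T(\sigma-b)$ is a multiple of $D$. By~\eqref{eq:small} it is at least $-(n+1)ns^2>-D$, so it is nonnegative. Define
\[
\pi':=\pi^0+\sum_k\min\{\lambda_k,U\}\,w^k.
\]
If $(w^k)^T(\sigma-b)=0$ for all $k$ with $\lambda_k>U$, then $\pi'^T(\sigma-b)=\pi^T(\sigma-b)$. Otherwise $\pi'^T(\sigma-b)\ge UD-(\pi^0)^Tb\ge U(D-n^2s^2)\ge1$. Each entry of $\pi'$ either equals that of $\pi$ or is at least $1$. So $\pi'$ still satisfies $\pi'^TA=c^T$, \eqref{eq:pimin} and~\eqref{eq:margin}. We rename it $\pi$. Now $\|\pi\|_1\le nsU+m(n+1)sU\le9n^3s^2U$.

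\smallskip\noindent\emph{Step 5: Rounding.}
Let $\eta:=1/(1+8s\,\pi^Tb)$. If $|\tilde\pi_i-\pi_i|\le\eta\pi_i$ for all $i$, then $\tilde\pi\ge0$, and for spurious $\sigma$ we have
\[
\tilde\pi^T(\sigma-b)\ge(1-\eta)\pi^T\sigma-(1+\eta)\pi^Tb\ge\frac{1-\eta}{4s}-2\eta\,\pi^Tb=0.
\]
Let $F$ be a basis of the rows, let $\delta\le s$ be the absolute value of a nonzero $|F|\times|F|$ sub-determinant of $A_F$, and put $q:=\lceil2Tms/\eta\rceil$. Round the entries of $\pi$ outside $F$ down to multiples of $1/q$. Then adjust the entries in $F$ so that the resulting vector $\tilde\pi$ has $\tilde\pi^TA=c^T$. By Cramer's rule and~\eqref{eq:pimin}, entry $i$ changes by at most $ms/q\le\eta\pi_i$, and $y:=q\delta\tilde\pi$ is integral. This $y$ satisfies~\eqref{eq:goal}. Finally $m$, $\|\pi\|_1$ and $1/\eta$ are all bounded by $(2nsU)^{O(1)}$, and hence so is $\|y\|_\infty$.
\end{proof}

\begin{proof}[Proof of (b)]
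Let $J$ be inclusion-wise minimal with $P^J\cap\Z^n=\emptyset$. Its rows are distinct and $|J|\le2^n$. Again we assume $J=[m]$. Let $x\in P(b)$ and $i\in[m]$. By Lemma~\ref{lem:prox}(a) there is an integer point $z\in P^{[m]\setminus\{i\}}$ with $\|z-x\|_A\le ns$. It violates row $i$, so $b_i-a_i^Tx<ns$.

Thus Lemma~\ref{lem:shape} applies, and the vector $d$ of Lemma~\ref{lem:weights} satisfies $\max\{d^T(b-Ax): x\in P(b)\}<T$. By duality there is a vertex $\mu$ of $\{\mu\ge0:\mu^TA=-d^TA\}$ with $(d+\mu)^Tb<T$. Put $\pi:=d+\mu$, so that $\pi^TA=0$, and let $E:=\ex([m])$.

Let $D\ge K$ be a multiple of $E$, let $\sigma\in S_D(b)$, and take $G$ from Lemma~\ref{lem:shape}. If $G=[m]$, part (b) of that lemma would give an integer point in $P(b)$. So $G\ne[m]$, and some $i\notin G$ has $\ord_G(i)\le d_i$. Then
\[
\pi^T\sigma\ge d_i\sigma_i\ge D/2>T>\pi^Tb.
\]
By Cramer's rule, $y:=\delta\pi$ is integral for a positive integer $\delta\le s$, and $\|y\|_\infty\le(2ns)^{O(1)}$.
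\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y=(2ns)^{O(n)}$ bound $\|y\|_\infty$ in both parts of Theorem~\ref{thm:dual}, for all $c$ with $\|c\|_\infty\le n^{2n}s^n$. Let $\mathcal Y$ be the set of vectors in $\{0,\dots,Y\}^m$ with at most $2^n$ nonzero entries. Our formulation has one row for each pair $j=(y,D)$ with $y\in\mathcal Y$ and $1\le D\le K+s$, namely
\[
B_j:=y^TA,\qquad C_j:=y^T,\qquad f_j:=-\varphi_{y,D},\qquad D_j:=D.
\]
All rows are group cuts, so they are valid for $P(b)_I$. For the converse, note that every $E\le s$ has a multiple between $K$ and $K+s$.

If $P(b)=\emptyset$, the system is infeasible, since the rows given by unit vectors $y$ imply $Ax\le b$. If $P(b)\ne\emptyset=P(b)_I$, it is infeasible by Theorem~\ref{thm:dual}(b). If $P(b)_I\ne\emptyset$, then Theorem~\ref{thm:dual}(a), applied to the nonzero rows of $M$, shows that it implies the description~\eqref{eq:cook}.

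We have $\|C\|_\infty\le Y$, $\|B\|_\infty\le2^nsY$ and $m'\le(mY+1)^{2^n}(K+s)$. The rows can simply be listed, and by~\eqref{eq:phi} each $f_j(b)$ is found by trying $D_j^n$ points.
\end{proof}

\section{The least common modulus}

\begin{proof}[Proof of Theorem~\ref{thm:common}]
(i) Let $D\ge K$ be a multiple of $L(A)$. Then $D$ is a multiple of every $E$ that occurs in Theorem~\ref{thm:dual}. So the preceding proof remains correct if all rows use the modulus $D$.

Conversely, let $D$ be a common modulus, let $F$ be a set of linearly independent rows, and let $u\in\Z^F$. Choose a rational $x$ with $A_Fx=Du$, and then a $b\in D\Z^m$ with $b\ge Ax$ and $b_F=Du$. Let $k\in\N$ be such that $kx$ is integral. We have $0\in P(0)_I$ and $kx\in P(kb)_I$, and the formulation is affine on $D\Z^m$. Hence $x\in P(b)_I$. The rows in $F$ are tight at $x$, so they are tight at some integer point of $P(b)$. This shows $Du\in A_F\Z^n$. Therefore $\ex(F)$ divides $D$ for each such $F$, and so does $L(A)$.

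(ii) Each matrix $A$ in question has $L(A)\mid L(n,\Delta)$, and one of them has $L(A)=L(n,\Delta)$. By (i), the equivalence follows once $L(n,\Delta)\ge K$ for $s=\lfloor(\sqrt n\Delta)^n\rfloor$.

Consider the $n-1$ equations $x_{i+1}-\Delta(x_1+\dots+x_i)=0$. Their solution $v$ with $v_1=1$ is integral and has $v_1+\dots+v_n=(\Delta+1)^{n-1}$. By induction on $n$, each $k\in[N]$ equals $a^Tv$ for some $a\in\{0,\dots,\Delta\}^n$. Append the row $a^T$ to the coefficient matrix of the equations. The inverse of the resulting matrix has last column $v/k$, so $k$ divides $L(n,\Delta)$.

We use $2^k\le\lcm(1,\dots,k)\le3^k$ for $k\ge7$, see~\cite{Nair,Han}. It gives $2^N\le L(n,\Delta)\le3^s$. With $t:=1+\log_2N\ge7$ we have $n\le t$ and $\Delta^n\le N$. Hence
\[
\log_2K\le6+(t+4)\log_2t+2(t-1)\le2^{t-1}=N.
\]
The middle term is less than $49$ at $t=7$, and for $t\ge7$ its derivative is smaller than that of $2^{t-1}$.
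\end{proof}

\begin{remark}\label{rem:threshold}
Neither $L(A)$ nor $n\cdot L(A)$ is a common modulus in general. Let $n=2p+1$ and consider the system
\[
u_i+v_j-t\le1\quad(i,j\in[p]),\qquad u,v\ge0
\]
over the integer vectors $(u,v,t)$ with $\sum u_i$ and $\sum v_j$ odd and $t$ even. Its matrix is the transpose of a network matrix and hence totally unimodular. The parity conditions define a coset of a lattice that contains $2\Z^n$. Parameterizing the coset by $\Z^n$ therefore gives a matrix $A$ with $L(A)\le2$.

All solutions have $t\ge2$. The point $(e_i,e_j,0)$ becomes feasible when the right-hand side of row $(i,j)$ is raised by $D$. The point $(e_1,e_1,2+2D)$ is feasible when all $p^2$ of these right-hand sides are lowered by $2D$. Give weight $2$ to each point of the first kind and weight $1$ to the last. The weighted average of the right-hand sides is then the original one. So a common modulus $D$ must satisfy $(2+2D)/(2p^2+1)\ge2$, that is, $D\ge(n-1)^2/2$.
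\end{remark}

\section{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i) and (ii)]
Let $N\ge3$ be an integer. For $\beta\in\Z$, let $b(\beta)$ be the right-hand side of the four inequalities
\[
Nx_1\le3N-1+\beta,\qquad-(N+1)x_1\le-1-\beta,\qquad\pm(x_1-3x_2)-2x_3\le0.
\]
We claim that every periodic formulation for their matrix has a modulus of at least $2N^2$. The first two inequalities confine $x_1$ to a closed interval $I_\beta$ of length
\[
3+\frac{\beta-2N-1}{N(N+1)},
\]
whenever this number is nonnegative. The integers in $I_0$ are $1$ and $2$. Hence $x_3\ge1$ holds on $P(b(0))_I$, and this hull contains the square $X=[1,2]\times[0,1]\times\{1\}$.

Consider a row $j$ of the formulation with $D_j<2N^2$. There is a multiple $\beta$ of $D_j$ with $N^2\le\beta<2N^2$. The interval $I_\beta$ has length at least $3$, so it contains a multiple of $3$. Thus $P(b(\beta))$ has an integer point with $x_3=0$. The interval $I_{-\beta}$ has length at least $1$, so $P(b(-\beta))$ has an integer point with $x_3=1$. Let $p_j$ be the midpoint of these two points. Its last coordinate is $1/2$.

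The function $f_j$ takes the same value at $b(-\beta)$, $b(0)$ and $b(\beta)$. Therefore $p_j$ satisfies row $j$ at $b(0)$, and so does the pyramid $\conv(X\cup\{p_j\})$. This pyramid contains $(\frac32,\frac12,1-\varepsilon)$ for all sufficiently small $\varepsilon>0$. If all moduli were below $2N^2$, one such point would satisfy all rows, although it is not in $P(b(0))_I$. This proves the claim.

For (i), note that the largest sub-determinant is $12(N+1)$. Take $N=\lfloor s/12\rfloor-1\ge s/20$ and append $n-3$ zero columns.

For (ii), take $N=\Delta^{n-2}-1$. Replace $x_1$ by variables $\xi_1=x_1,\xi_2,\dots,\xi_{n-2}$, linked by pairs of inequalities that express $\xi_{i+1}=\Delta\xi_i$. Write $(N+1)x_1$ as $\Delta\xi_{n-2}$ and $Nx_1$ as $\Delta\xi_{n-2}-\xi_1$. All entries are now bounded by $\Delta$. The argument above applies within the subspace defined by the equations, and $2N^2\ge\Delta^{2n-4}$.
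\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(iii)]
We adapt the standard tight example for the theorem of Doignon, Bell and Scarf. For $v\in\{0,1\}^{n-1}$ let
\[
\ell_v(x):=x_n+\sum_{i:\,v_i=0}x_i+\sum_{i:\,v_i=1}(1-x_i).
\]
The matrix $A_3$ has a row $(v,k)$ for each $v$ and each $k\in[\Delta]$, namely the linear part of $-k\ell_v$. Take any periodic formulation for $A_3$. We have $C\ge0$, because $0\in P(b)_I$ for all $b\ge0$ and $f$ is bounded.

Fix a map $\kappa:\{0,1\}^{n-1}\to[\Delta]$, and let $J_\kappa$ be the set of rows $(v,\kappa(v))$. Choose $b$ so that these rows read $\ell_v(x)\ge1$ and all other entries of $b$ equal a large integer $\beta$. Every integer solution has $x_n\ge1$, as one sees by taking $v_i=1$ exactly when $x_i\ge1$. So some row $j$ of the formulation cuts off $x^*=(\frac12,\dots,\frac12)$ for infinitely many $\beta$. As $f_j$ is bounded and $C_j\ge0$, the vector $C_j$ vanishes outside $J_\kappa$.

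Suppose that $C_j$ also vanishes at some $(v,\kappa(v))$. Then adding $\Delta D_j$ to this entry of $b$ does not change row $j$. But afterwards, for large $\beta$, the points $(v,0)$ and $(\mathbf 1-v,1)$ are feasible, and their midpoint is $x^*$. This is a contradiction. So the support of $C_j$ is exactly $J_\kappa$, and the $\Delta^{2^{n-1}}$ maps $\kappa$ give different rows.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The value function of an integer program}

\begin{corollary}
Let $c\in\Z^n$ be a nonnegative combination of the rows of $A$. There is a finite set $\Pi\subseteq\{\pi\ge0:\pi^TA=c^T\}$ such that, for every $b\in\Z^m$ with $P(b)\cap\Z^n\ne\emptyset$,
\[
\max\{c^Tx: Ax\le b,\ x\in\Z^n\}=\min_{\pi\in\Pi}\ \min_{1\le D\le K+s}\big(\pi^Tb-\varphi_{\pi,D}(b)\big).
\]
\end{corollary}

\begin{proof}
The inequality ``$\le$'' is the validity of~\eqref{eq:cut}. For $c=0$ take $\Pi=\{0\}$. Otherwise the maximum exists, and Theorem~\ref{thm:dual}(a) gives a pair $(y,D)$ that attains equality once $y$ is scaled to $y^TA=c^T$. The bound on $\|y\|_\infty$ does not depend on $b$, so finitely many vectors suffice.
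\end{proof}

\subsection{Separating the holes of an integer cone}

For $W\in\Z^{m\times n}$, let $\intcone(W)=\{Wx: x\in\Z^n_{\ge0}\}$.

\begin{corollary}
There is a $D_0=(2m\Delta)^{O(m)}$ such that, for all $W\in\Z^{m\times n}$ with $\|W\|_\infty\le\Delta$ and all $b\in\Z^m$,
\[
b\in\intcone(W)\iff b\in\conv\big(\intcone(W)\cap(b+D\Z^m)\big)\ \text{ for all }1\le D\le D_0.
\]
\end{corollary}

\begin{proof}
Only ``$\Leftarrow$'' needs proof. After removing duplicate columns we have $n\le(2\Delta+1)^m$. Write $Wx=b$, $x\ge0$ as $Ax\le\bar b$, where $A$ consists of the blocks $W$, $-W$ and $-I$, and $\bar b=(b,-b,0)$. We can take $s\le(\sqrt m\Delta)^m$. Put $D_0:=K+s$.

Let $b\notin\intcone(W)$. If $P(\bar b)=\emptyset$, the condition fails for $D=1$. Otherwise Theorem~\ref{thm:dual}(b) gives $y$ and $D\le D_0$ with $y^TA=0$ and $y^T\bar b<\varphi_{y,D}(\bar b)$. By~\eqref{eq:cut}, every $b'\in\intcone(W)\cap(b+D\Z^m)$ satisfies $y^T\bar b'\ge\varphi_{y,D}(\bar b')=\varphi_{y,D}(\bar b)$. This linear inequality separates $b$ from all such $b'$.
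\end{proof}

\appendix

\section{Proximity inside the integer hull}

We prove Lemma~\ref{lem:prox}. Let $\hat A$ be $A$ with the $n\times n$ identity matrix appended below, so that $\|v\|_A=\|\hat Av\|_\infty$. We start with the decomposition used in~\cite{CGST}.

Given $v\in\R^n$, consider the cone of all $g$ such that each entry of $\hat Ag$ is zero or has the sign of the corresponding entry of $\hat Av$. This cone is pointed, and each of its extreme rays is determined by $n-1$ linearly independent rows of $\hat A$. By Cramer's rule, the ray contains an integer vector $g\ne0$ for which the entries of $\hat Ag$ are zero or, up to sign, $n\times n$ sub-determinants of $\hat A$. Hence $\|g\|_A\le s$. By Carath\'eodory's theorem,
\begin{equation}\label{eq:dec}
v=\sum_k\lambda_kg^k
\end{equation}
with at most $n$ such vectors $g^k$ and $\lambda_k\ge0$. If $0\le\mu_k\le\lambda_k$, then $\hat A(x+\sum_k\mu_kg^k)$ lies entrywise between $\hat Ax$ and $\hat A(x+v)$, for any $x$.

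\begin{proof}[Proof of Lemma~\ref{lem:prox}]
(a) Take any $z'\in P^J\cap\Z^n$ and decompose $v=z'-x$ as in~\eqref{eq:dec}. The point
\[
z:=z'-\sum_k\lfloor\lambda_k\rfloor g^k=x+\sum_k(\lambda_k-\lfloor\lambda_k\rfloor)g^k
\]
is integral, lies in $P^J$, and has $\|z-x\|_A\le ns$.

(b) Choose an axis-parallel box so large that $x\in\conv(Z)$, where $Z$ is the finite set of integer points of $P^J$ in the box. Among all convex combinations $x=\sum_{z\in Z}\alpha_zz$, take one that minimizes $\sum_z\alpha_z\|\hat Az\|_2^2$.

Suppose that two points $z,z'$ with positive weight have $\|z'-z\|_A>ns$. Decompose $v=z'-z$ as in~\eqref{eq:dec}. Some $\lambda_k$ exceeds $1$. Put $g=g^k$. Then $z+g$ and $z'-g$ lie in $Z$, and the sign conditions give
\begin{align*}
\|\hat A(z+g)\|_2^2+\|\hat A(z'-g)\|_2^2-\|\hat Az\|_2^2-\|\hat Az'\|_2^2&=-2(\hat Ag)^T\hat A(v-g)\\
&\le-2(\lambda_k-1)\|\hat Ag\|_2^2<0.
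\end{align*}
Move the weight $\min\{\alpha_z,\alpha_{z'}\}$ from $z$ to $z+g$, and the same weight from $z'$ to $z'-g$. This preserves $x$ and lowers the objective, a contradiction. So any two points of positive weight are within distance $ns$ of each other. Each of them is then within distance $ns$ of $x$.
\end{proof}

\end{document}
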